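\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{A Short Proof of the Limit Theorem for Uniformly Strict Equilibrium in Repeated Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McLean, Obara and Postlewaite characterize the limit set of uniformly strict
equilibrium payoffs in repeated games with private monitoring and
communication. We give a short, self-contained proof of their theorem. A
change of variables turns an equilibrium into a bounded system of accounts,
and a single quadratic inequality shows that an explicit strategy keeps the
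accounts bounded. Their folk theorem then follows from one application of
Farkas' lemma.

\medskip
\noindent JEL Classifications: C72, C73, D82
\end{abstract}

\section{Introduction}

The payoffs that patient players can sustain in a repeated game are often
described by a family of static programming problems, one for each direction
in payoff space. This description is due to Fudenberg and Levine \cite{fl},
who build on Abreu, Pearce and Stacchetti \cite{aps} and on Fudenberg, Levine
and Maskin \cite{flm}. The hard part of such a result is to show that the
static bound is attained.

McLean, Obara and Postlewaite \cite{mop} (henceforth MOP) prove a result of
this kind for games with private monitoring and cheap talk, when every
nontrivial deviation must cost at least a fixed amount $\eta$. Their main
theorem (Theorem 14 there) identifies the limit equilibrium payoff set with an
intersection of half spaces $Q^\eta$, provided $Q^\eta$ has an interior point.
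The proof follows the classical route. It approximates $Q^\eta$ by a smooth
set, studies the supporting hyperplanes of that set, decomposes payoffs near
each of its points, and patches the local constructions together using
monotonicity in the discount factor.

We prove the same theorem, under the same hypothesis, with two observations.
The first is that incentives can be separated from promised payoffs. Think of
a player's continuation payoff as the balance of an account. In each period
the account is charged a \emph{bill} that depends on the messages. In
expectation, the bill equals her stage payoff if she conforms, and exceeds it
by at least $\eta$ if she deviates nontrivially. These conditions involve
neither the balance nor the discount factor, and an equilibrium is just a way
of choosing bills that keeps the balances bounded. The second observation is
that bounded balances are easy to arrange. If the balances have moved away from
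the target in direction $\lambda$, charge a bill that is large in direction
$\lambda$. Inequality (\ref{key}) below shows that they then never leave a
ball around the target. We also reprove MOP's upper bound and folk theorem
(their Theorems 3 and 19). No result on repeated games is assumed.

Several ingredients come from earlier work. Promised payoffs serve as the state
in \cite{aps}. Steering against the current error and expanding a squared norm
is Blackwell's approachability argument \cite{b}, which Laclau and Tomala
\cite{lt} use to build punishments under deterministic public monitoring.
Under perfect monitoring, Fudenberg and Maskin \cite{fm} and Dasgupta and Ghosh
\cite{dg} keep continuation payoffs near the target without public
randomization. The reduction to finitely many feasible points of the static
problems appears in H\"orner, Sugaya, Takahashi and Vieille \cite{hstv}. Our
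use of linear duality for the folk theorem follows Kandori and Matsushima
\cite{km} and MOP.

Closest to our construction are the arguments that sustain a Euclidean ball of
payoffs, as in \cite{dg}, Sugaya and Wolitzky \cite{sw}, and Blanchard and
Jaillet \cite{bj}; see also H\"orner and Takahashi \cite{ht} on rates of
convergence. The use of a ball is therefore not new. When lotteries over
continuation play are available, only the boundary of the ball has to be
treated, but MOP's model has no such lotteries. The simplification here is
that, in terms of bills, one rule and one inequality handle every point of the
ball and every large discount factor. Boundary and interior points need no
separate treatment, no curvature or local decomposability lemma is needed, and
the incentive constraints are checked only once.

\section{Preliminaries}

\subsection{Repeated Games with Private Monitoring and Communication}

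\textbf{Stage Game}

\vspace{3mm}

The model is that of MOP. Each player $i\in N=\{1,\dots,n\}$ has finite sets
$A_i$ of actions, $S_i$ of private signals and $M_i$ of public messages, with
products $A$, $S$ and $M$. An action profile $a$ yields payoffs $g(a)\in\R^n$
and a distribution $p(\cdot|a)$ of signal profiles. A \emph{plan} for player
$i$ is a pair $b_i=(a_i,\rho_i)$, where $\rho_i:S_i\to M_i$ specifies her
message after each signal. A plan profile $b=(a,\rho)$ induces a distribution
$\tilde p(\cdot|b)$ on $M$. We write $\E[\,\cdot\,|b]$ for the corresponding
expectation and $g(b)$ for $g(a)$.

Payoffs are normalized so that $\min_{a_{-i}}\max_{a_i}g_i(a)=0$ for each $i$.
Let $V(G)$ be the convex hull of $g(A)$, let $V^*(G)=V(G)\cap\R^n_+$, and let
$A(G)$ consist of the $a$ for which $g(a)$ is an extreme point of $V(G)$.

\vspace{3mm}

\textbf{Repeated Game}

\vspace{3mm}

A public history $h$ is a finite sequence of message profiles, and
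$\varnothing$ is the empty history. A pure public strategy profile $\sigma$
assigns a plan profile $\sigma(h)$ to every $h$.\footnote{A strategy also
specifies the messages a player sends after departing from her own prescribed
action. These do not enter Definition \ref{usppe} and can be chosen
arbitrarily.} Given a discount factor $\delta\in(0,1)$, the discounted average
continuation payoffs $w^\sigma(h)\in\R^n$ are bounded and satisfy
\begin{equation}\label{rec}
w^\sigma(h)=(1-\delta)\,g(\sigma(h))+\delta\,\E[w^\sigma(h,\cdot)\,|\,\sigma(h)].
\end{equation}

\subsection{Uniformly Strict Perfect Public Equilibrium}

Let $b$ be a plan profile and $f:M\to\R^n$. A deviation $b'=(b_i',b_{-i})$ by
player $i$ is \emph{nontrivial} with respect to $f$ if it changes her action
or changes the distribution of the vector $f(m)$. Denote the set of these
deviations by $D_i(b,f)$. This set is unchanged if $f$ is translated or
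multiplied by a nonzero scalar. We fix $\eta\ge0$ throughout.

\begin{definition}[$\eta$-USPPE]\label{usppe}
A profile $\sigma$ is an $\eta$-uniformly strict perfect public equilibrium if,
at every $h$, with $b=\sigma(h)$,
\begin{equation}\label{ic}
g_i(b)+\frac{\delta}{1-\delta}\E[w_i^\sigma(h,\cdot)|b]-\eta\ \ge\
g_i(b')+\frac{\delta}{1-\delta}\E[w_i^\sigma(h,\cdot)|b']
\end{equation}
for all $i\in N$ and $b'\in D_i(b,w^\sigma(h,\cdot))$.
\end{definition}

The set of payoffs $w^\sigma(\varnothing)$ of such equilibria is denoted by
$E^\eta(\delta)$.

\section{Characterization of the Limit Payoff Set}

\subsection{Bills and the Bounding Set}

Let $\Lambda$ be the unit sphere of $\R^n$. For $\lambda\in\Lambda$, MOP define
$k^\eta(\lambda)$ as the supremum of $\lambda\cdot v$ over all $v\in\R^n$, plan
profiles $b$ and functions $x:M\to\R^n$ such that\footnote{The sentence in MOP
that defines nontrivial deviations for this problem has ``does not change''
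where ``changes'' is meant. We follow the usage in their definition of
equilibrium and in their proofs.}
\begin{align*}
&v=g(b)+\E[x|b],\\
&v_i-\eta\ge g_i(b')+\E[x_i|b']\quad\text{for all }i\in N,\ b'\in D_i(b,x),\\
&\lambda\cdot x(m)\le0\quad\text{for all }m\in M,
\end{align*}
with $\sup\emptyset=-\infty$. The bounding set is
\[
Q^\eta=\{v\in\R^n \mid \lambda\cdot v\le k^\eta(\lambda)\text{ for all }\lambda\in\Lambda\}.
\]
The substitution $y=v-x$ removes $v$ from the first two constraints, which
become the following.

\begin{definition}[Bill]\label{bill}
A bill is a pair $(b,y)$ of a plan profile and a function $y:M\to\R^n$ with
\[
\E[y|b]=g(b),\qquad \E[y_i|b']\ge g_i(b')+\eta\quad\text{for all }i\in N,\ b'\in D_i(b,y).
\]
\end{definition}

The third constraint becomes $\lambda\cdot v\le\lambda\cdot y(m)$ for all $m$.
Hence
\begin{equation}\label{score}
k^\eta(\lambda)=\sup_{\text{bills }(b,y)}\ \min_{m\in M}\ \lambda\cdot y(m).
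\end{equation}
A minimum is at most an expectation, so $k^\eta(\lambda)\le\max_a\lambda\cdot
g(a)$. Thus the closed convex set $Q^\eta$ lies in $V(G)$ and is compact.

Equilibria can be described in the same terms.

\begin{lemma}\label{account}
$v\in E^\eta(\delta)$ if and only if there are bills $(b^h,y^h)$ and a bounded
family of vectors $u(h)$, indexed by public histories, such that
$u(\varnothing)=v$ and
\begin{equation}\label{acc}
u(h)=(1-\delta)\,y^h(m)+\delta\,u(h,m)\quad\text{for all }h\text{ and }m.
\end{equation}
\end{lemma}

\begin{proof}
For any profile $\sigma$, put $u=w^\sigma$ and $b^h=\sigma(h)$, and define $y^h$
by (\ref{acc}). Then (\ref{rec}) says that $\E[y^h|b^h]=g(b^h)$. Since
\[
\frac{\delta}{1-\delta}\,w^\sigma(h,m)=\frac{w^\sigma(h)}{1-\delta}-y^h(m),
\]
the functions $w^\sigma(h,\cdot)$ and $y^h$ have the same nontrivial deviations,
and (\ref{ic}) reads $\E[y^h_i|b']\ge g_i(b')+\eta$. So $\sigma$ is an
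$\eta$-USPPE exactly when every $(b^h,y^h)$ is a bill. This proves necessity.

Conversely, given the bills and $u$, let $\sigma(h)=b^h$. Taking expectations
in (\ref{acc}) shows that $u$ satisfies the recursion (\ref{rec}). Therefore
$\sup_h\|u(h)-w^\sigma(h)\|\le\delta\sup_h\|u(h)-w^\sigma(h)\|<\infty$, and
$u=w^\sigma$. By the previous paragraph, $\sigma$ is an $\eta$-USPPE.
\end{proof}

\begin{theorem}\label{bound}
$E^\eta(\delta)\subseteq Q^\eta$ for every $\delta\in(0,1)$.
\end{theorem}

\begin{proof}
Take $v\in E^\eta(\delta)$ with $u$ and $y^h$ as in Lemma \ref{account}. Fix
$\lambda\in\Lambda$ and let $\mu=\sup_h\lambda\cdot u(h)$, which is finite.
Using (\ref{acc}) at an $m$ that minimizes $\lambda\cdot y^h(m)$, we get
$\lambda\cdot u(h)\le(1-\delta)k^\eta(\lambda)+\delta\mu$ for every $h$. Hence
$\lambda\cdot v\le\mu\le k^\eta(\lambda)$.
\end{proof}

\subsection{The Limit Result}

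A compact convex set is \emph{smooth} if it has exactly one supporting
hyperplane at each boundary point. Part (ii) below is MOP's main theorem.
Smoothness plays no role in the construction of equilibria, which is part (i).

\begin{theorem}\label{limit}
Suppose that $\inte Q^\eta\neq\emptyset$.
\begin{enumerate}
\item[(i)] For every nonempty compact $W\subseteq\inte Q^\eta$ there is
$\underline\delta\in(0,1)$ such that $W\subseteq E^\eta(\delta)$ for all
$\delta\in(\underline\delta,1)$.
\item[(ii)] For every $\epsilon>0$, such a set $W$ can be chosen smooth, convex
and within Hausdorff distance $\epsilon$ of $Q^\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Choose $r>0$ such that $v+3r\lambda\in Q^\eta$ for all $v\in W$ and
$\lambda\in\Lambda$. Then $k^\eta(\lambda)\ge\max_{v\in W}\lambda\cdot v+3r$. By
(\ref{score}), for each $\lambda$ there is a bill with
\begin{equation}\label{push}
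\lambda\cdot(y(m)-v)>2r\quad\text{for all }m\in M,\ v\in W.
\end{equation}
For a fixed bill, (\ref{push}) holds on an open set of directions, because
$M\times W$ is compact. Since $\Lambda$ is compact, finitely many bills serve
all directions. Let $C$ be the maximum of $\|y(m)-v\|$ over these bills and
over $M\times W$. Then $C>2r$. Put $\underline\delta=1-r^2/C^2$.

Fix $v\in W$ and $\delta\in(\underline\delta,1)$, and write $\theta=1-\delta$,
so that $\theta C^2\le r^2$ and $\theta<1/4$. Start from $u(\varnothing)=v$.
Given $u(h)$, write $d=u(h)-v=\|d\|\lambda$ with $\lambda\in\Lambda$ (any
$\lambda$ if $d=0$). Let $(b^h,y^h)$ be one of the finitely many bills that
satisfies (\ref{push}) for this $\lambda$, and define $u(h,m)$ by (\ref{acc}).

We show by induction that $\|u(h)-v\|\le r$ for all $h$. Suppose that
$\|d\|\le r$, fix $m$, and put $z=y^h(m)-v$. By (\ref{acc}),
$\delta(u(h,m)-v)=d-\theta z$. By (\ref{push}),
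$d\cdot z\ge2r\|d\|\ge2\|d\|^2$. Therefore
\begin{equation}\label{key}
\|d-\theta z\|^2\le(1-4\theta)\|d\|^2+\theta^2C^2\le(1-3\theta)r^2\le\delta^2r^2,
\end{equation}
that is, $\|u(h,m)-v\|\le r$. So $u$ is bounded, and $v\in E^\eta(\delta)$ by
Lemma \ref{account}.

(ii) Take a closed ball $K\subseteq\inte Q^\eta$ of positive radius and
$t\in(0,1)$ with $t\operatorname{diam}Q^\eta\le\epsilon$. The set
$W=(1-t)Q^\eta+tK$ is compact and convex, and it lies in the open subset
$(1-t)Q^\eta+t\inte Q^\eta$ of $Q^\eta$. Each $q\in Q^\eta$ is within $\epsilon$
of the ball $(1-t)q+tK$, and $W$ is the union of these balls. A hyperplane that
supports $W$ at a point also supports one of the balls at that point, so it is
unique.
\end{proof}

\section{The Uniformly Strict Folk Theorem}

It remains to compute $Q^\eta$ under MOP's conditions. Fix a plan profile $b$.
A \emph{mixed deviation} of player $j$ is a probability distribution $\phi_j$
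over her plans other than $b_j$. Its \emph{shift} and its \emph{loss} are
\[
\Delta(\phi_j)=\tilde p(\cdot|\phi_j,b_{-j})-\tilde p(\cdot|b),\qquad
L(\phi_j)=g_j(b)-g_j(\phi_j,b_{-j}),
\]
where $\tilde p$ and $g_j$ are extended linearly.

\begin{definition}[Detectability and identifiability]
A plan profile $b$ is
\begin{itemize}
\item $\eta$-detectable if $L(\phi_j)\ge\eta$ whenever $j\in N$ and
$\Delta(\phi_j)=0$;
\item $\eta^*$-detectable with respect to $i$ if $L(\phi_j)\ge\eta$ whenever
$j\ne i$ and the marginal of $\Delta(\phi_j)$ on $M_{-i}$ is zero;
\item $\eta$-identifiable if $\min\{L(\phi_j),L(\phi_l)\}\ge\eta$ whenever
$j\ne l$ and the shifts $\Delta(\phi_j)$, $\Delta(\phi_l)$ are linearly
dependent.
\end{itemize}
\end{definition}

\begin{definition}[$\eta$-best response property]
Action profiles $\overline a^i,\underline a^i$ $(i\in N)$ have this property if,
for each $i$, $g_i(\overline a^i)=\max_a g_i(a)$, $g_i(\underline a^i)=0$, and
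$g_i(a)\ge g_i(a_i',a_{-i})+\eta$ for $a\in\{\overline a^i,\underline a^i\}$ and
all $a_i'\ne a_i$.
\end{definition}

\begin{theorem}\label{folk}
Suppose that $\inte V^*(G)\ne\emptyset$, that $\overline a^i,\underline a^i$
$(i\in N)$ have the $\eta$-best response property, and that
\begin{enumerate}
\item[(a)] for each $a\in A(G)$, some $(a,\rho)$ is both $\eta$-detectable and
$\eta$-identifiable;
\item[(b)] for each $i$ and $a\in\{\overline a^i,\underline a^i\}$, some
$(a,\rho)$ is $\eta^*$-detectable with respect to $i$.
\end{enumerate}
Then $Q^\eta=V^*(G)$. Consequently, for every $\epsilon>0$ there is a smooth
compact convex set $W\subseteq\inte V^*(G)$, within Hausdorff distance
$\epsilon$ of $V^*(G)$, such that $W\subseteq E^\eta(\delta)$ for all $\delta$
sufficiently close to $1$.
\end{theorem}

We use Farkas' lemma in the following form. If a finite system $Fx\ge c$,
$Tx=0$ has no solution, then there are vectors $q\ge0$ and $f$ with
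$F^\top q=T^\top f$ and $q\cdot c>0$. Let $e^i$ denote the $i$th unit vector.

\bigskip

\begin{proof}
We know that $Q^\eta\subseteq V(G)$. For any bill with action profile $a$,
Definition \ref{bill} gives
$\max_m y_i(m)\ge\max_{a_i'}g_i(a_i',a_{-i})\ge0$. Thus $k^\eta(-e^i)\le0$ for
every $i$, and $Q^\eta\subseteq V^*(G)$.

For the reverse inclusion, fix $\lambda\in\Lambda$ and choose $b=(a,\rho)$ as
follows.
\begin{itemize}
\item Case 1: $\lambda$ has at least two nonzero coordinates. Let $a\in A(G)$
maximize $\lambda\cdot g$, and take $\rho$ from (a). Put $J=N$ and $M'=M$.
\item Case 2: $\lambda=e^i$ or $\lambda=-e^i$. Let $a=\overline a^i$ or
$a=\underline a^i$, respectively, and take $\rho$ from (b). Put
$J=N\setminus\{i\}$ and $M'=M_{-i}$, and replace all shifts by their marginals
on $M'$.
\end{itemize}
In both cases $\lambda\cdot g(b)\ge\lambda\cdot v$ for all $v\in V^*(G)$, so it
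suffices to show that $k^\eta(\lambda)\ge\lambda\cdot g(b)$.

We claim that some $x:M'\to\R^n$ satisfies $\lambda\cdot x(m)=0$ for all
$m\in M'$ and
\begin{equation}\label{system}
\Delta(b_j')\cdot x_j\ge\eta-L(b_j')\quad\text{for all }j\in J,\ b_j'\ne b_j.
\end{equation}
Otherwise Farkas' lemma gives weights $q_j(b_j')\ge0$ and $f:M'\to\R$ with
\[
\sum_{b_j'\ne b_j}q_j(b_j')\Delta(b_j')=\lambda_jf\quad(j\in J),\qquad
\sum_{j\in J}\sum_{b_j'\ne b_j}q_j(b_j')\bigl(\eta-L(b_j')\bigr)>0.
\]
Pick $j\in J$ for which the last inner sum is positive. Normalizing $q_j$ gives
a mixed deviation $\phi_j$ whose loss is less than $\eta$ and whose shift is a
multiple of $\lambda_jf$. Detectability forces $\lambda_jf\ne0$. In Case 2 this
is impossible, as $\lambda_j=0$. In Case 1, take $l\ne j$ with
$\lambda_l\ne0$. Then $\lambda_lf\ne0$, so $q_l\ne0$, and normalizing $q_l$ gives
a mixed deviation $\phi_l$. The shifts of $\phi_j$ and $\phi_l$ are both
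multiples of $f$, which contradicts identifiability. This proves the claim.

View $x$ as a function on $M$ and put $y=g(b)+x-\E[x|b]$. Then $\E[y|b]=g(b)$,
and (\ref{system}) gives the inequalities of Definition \ref{bill} for all
$j\in J$. In Case 2 we must also check player $i$, for whom $y_i$ is the
constant $g_i(b)$. Her deviations in action satisfy the inequality by the
$\eta$-best response property. Her deviations in message alone are trivial,
since $y$ depends only on $m_{-i}$. So $(b,y)$ is a bill, with
$\lambda\cdot y(m)=\lambda\cdot g(b)$ for all $m$. By (\ref{score}),
$k^\eta(\lambda)\ge\lambda\cdot g(b)$. Hence $Q^\eta=V^*(G)$, and Theorem
\ref{limit} gives the last assertion.
\end{proof}

\section{Discussion}

\textbf{The Range of Continuation Payoffs}

\vspace{2mm}

The equilibria built in Theorem \ref{limit} draw on a finite list of bills that
depends on $W$ but not on $v$ or $\delta$. Their continuation payoffs also stay
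much closer to $v$ than the proof requires. Let $\bar r=\theta C^2/r\le r$. If
$\|d\|\le\bar r$, then $d\cdot z\ge2(r/\bar r)\|d\|^2$, and
$4\theta r/\bar r=4r^2/C^2<1$. In place of (\ref{key}) we obtain
\[
\|d-\theta z\|^2\le\Bigl(1-\frac{4\theta r}{\bar r}\Bigr)\bar r^2+\theta r\bar r
=\bar r^2-3\theta r\bar r\le(1-3\theta)\bar r^2\le\delta^2\bar r^2 .
\]
By induction, the continuation payoff after every public history is within
$(1-\delta)C^2/r$ of $v$. Measured in total rather than average payoffs, all
rewards and punishments are therefore bounded uniformly in $\delta$.

\end{document}
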